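\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\ls{\lesssim} \def\gs{\gtrsim} \def\la{\langle} \def\ra{\rangle}
\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}} \def\HH{\mathbb{H}}
\def\D{\mathcal{D}} \def\cH{\mathcal{H}} \def\cT{\mathcal{T}} \def\cN{\mathcal{N}}
\def\bv{\mathbf{v}} \def\bw{\mathbf{w}} \def\bq{\mathbf{q}}
\def\bL{\mathbf{L}} \def\bA{\mathbf{A}} \def\se{\mathsf{e}} \def\fm{\mathfrak{m}}
\def\eps{\epsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Scattering for the Dirac-Klein-Gordon system]{Scattering for the massive Dirac-Klein-Gordon system in two dimensions: the threshold mass and large scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scattering in the charge class for the two dimensional Dirac-Klein-Gordon system with masses $2M\ge m>0$, including the resonant case $m=2M$. The scalar field may be arbitrarily large, provided that the charge is polynomially small in its norm. Small data scattering fails below the charge class, and for $m>2M$ the flow is not smooth uniformly in time.
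\end{abstract}
\maketitle

\section{Introduction}

The Dirac-Klein-Gordon (DKG) system describes the Yukawa coupling of a spinor $\psi:\R^{1+2}\to\C^2$ of mass $M>0$ to a scalar field $\phi:\R^{1+2}\to\R$ of mass $m>0$:
\begin{equation}\label{DKG}
\left\{\begin{aligned}
&(-i\gamma^\mu\partial_\mu+M)\psi=\phi\psi,\\
&(\Box+m^2)\phi=\psi^\dag\gamma^0\psi .
\end{aligned}\right.
\end{equation}
We use $\Box=\partial_t^2-\Delta$, $\gamma^0=\beta$ and $\gamma^j=\beta\sigma^j$, where
\[
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
The initial data are
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1)\in\cH^s:=H^s\times H^{s+\frac12}\times H^{s-\frac12},
\end{equation}
and $\cH^0$ is called the charge class.

We first review what is known. The local theory of D'Ancona, Foschi and Selberg \cite{DFS} covers $s>-\frac16$ in \eqref{data}. Gr\"unrock and Pecher \cite{GP} proved that for $s\ge0$ all data in $\cH^s$ have a global solution, along which $\|\psi(t)\|_{L^2}$ is constant. Selberg and Tesfahun \cite{ST} proved that this solution is unique in $C(I;\cH^s)$ on any time interval $I$. These results do not describe the solution for large times.

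For small, smooth and localized data, Ikeda, Shimomura and Sunagawa \cite{ISS} obtained scattering when $m\ne2M$; see \cite{DW,DLMY} for $M=0$. Large scalar fields have been treated in weighted spaces by Cai, Dong, Li and Zhao \cite{CDLZ} in three dimensions and by Zhang in two dimensions; see the account in \cite[Section 1.1]{Bo}. Without localization, scattering in three dimensions was proved by Bejenaru and Herr \cite{BH} for $2M>m$, and by Candy and Herr \cite{CH} for all positive masses under angular regularity. In two dimensions the best result we know of is due to Bejenaru and Borges \cite{BB}: if $2M>m>0$ and $s>\frac12$, then small data in $\cH^s$ scatter. Our main result is the following.

\begin{thm}\label{thm:main}
Let $2M\ge m>0$. There are $c,K>0$, depending only on $m$ and $M$, with the following property. Let $\mathcal U\subset\cH^0$ be the set of data with
\begin{equation}\label{small}
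\|\psi_0\|_{L^2}<c\,\big(1+\|\phi_0\|_{H^{1/2}}+\|\phi_1\|_{H^{-1/2}}\big)^{-K}.
\end{equation}
For every $s\ge0$ and all data in $\mathcal U\cap\cH^s$, the global solution of \eqref{DKG}-\eqref{data} is bounded in $\cH^s$ and scatters in $\cH^s$ to free solutions as $t\to\pm\infty$. The flow map is $C^\infty$ from $\mathcal U$ to $C_b(\R;\cH^0)$, and continuous from $\mathcal U\cap\cH^s$ to $C_b(\R;\cH^s)$.
\end{thm}

This improves \cite{BB} in three ways. It includes the resonant mass $m=2M$, which is excluded in \cite{ISS} even for Schwartz data. It allows a scalar field of any size. It also lowers the regularity from $s>\frac12$ to $s\ge0$. The next result shows that neither the range of $s$ nor the range of masses can be enlarged.

\begin{thm}\label{thm:sharp}
{\rm i)} For all $m,M>0$ and $s<0$ there are data in $\cH^0$, arbitrarily small in $\cH^s$, whose solutions do not scatter in $\cH^s$. In particular, not all data in $\cH^0$ scatter.

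{\rm ii)} If $m>2M>0$ and $s\ge0$, then the flow is not a $C^2$ map from any neighborhood of $0$ in $\cH^s$ to $C_b(\R;\cH^0)$.
\end{thm}

Part ii) concerns the dependence on the data; it does not exhibit a non-scattering solution. We do not know whether Theorem \ref{thm:main} holds with $K=0$.

The proof has three main ingredients. The starting point is the combination of modulation bounds with $V^2$ spaces, as in \cite{Sc,BH}. In two dimensions this loses derivatives when two high frequency waves produce a low frequency spinor. Bejenaru and Borges repair the loss with an $L^{4/3}_tL^4_x$ structure at high modulation. We use their idea of gaining time integrability, but we measure each such output in the rest frame of the waves that created it. This gives an atomic space built from all Lorentz frames, which plays the role of a partial normal form \cite{Sh}. Adapted frames were used for the cubic Dirac equation in \cite{BH2}.

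Second, for $m=2M$ a resonance occurs when the three waves have the same velocity. The spinorial null form vanishes there, as was exploited in three dimensions in \cite{CH}; see \cite{IKS,IKO} for Schr\"odinger analogues. In two dimensions this cancellation leaves a logarithmic divergence. We remove it with a refined bilinear estimate in the spirit of \cite{MVV,TVV} and the level set decomposition of \cite{KeT}. Level sets are available because we take the $V^2$ norm at each frequency separately, as Herr, Tataru and Tzvetkov \cite{HTT} do on the torus.

Third, we show that a large free scalar wave is a small perturbation on each of polynomially many time intervals. Conservation of charge then allows us to iterate, as in \cite{CHT,GP}.

Section \ref{sect:red} contains the geometry, the null structure and the modulation analysis. Section \ref{sect:fs} introduces the function spaces. The nonlinear estimates and Theorem \ref{thm:main} are proved in Section \ref{sect:nl}, and Theorem \ref{thm:sharp} in Section \ref{sect:sharp}.

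\section{Notation and Reductions}\label{sect:red}

\subsection{Notation}
Implicit constants may depend on $m,M$. We write $L^pL^r=L^p_tL^r_x$, and $\|\cdot\|_p$ for the $L^p(\R^{1+2})$ norm. For $X=(t,x)$ and $q=(q^0,\bq)$ let $q\cdot X=q^0t-\bq\cdot x$. The function $e^{-iq\cdot X}$ has frequency $q$ and spatial frequency $\bq$. The spectrum of a function is its space-time Fourier support.

Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $P_{\le\nu}$ be the spatial multiplier with symbol $\varphi_\nu(\xi)=\varphi(|\xi|/\nu)$ if $\nu\ge1$, and $\varphi_\nu=0$ if $\nu<1$. It is a convolution with a measure of bounded mass, and $\la\xi\ra\ge\nu$ on the support of $1-\varphi_\nu$.

Let $\HH=\{v:v\cdot v=1,\ v^0>0\}$ be the hyperbolic plane, with area element $dv=d\bv/v^0$. Then $v\cdot w=\cosh\dist(v,w)$, so $v\cdot w\le2(v\cdot v')(v'\cdot w)$. Moreover
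\begin{equation}\label{vw}
2v\cdot w=\frac{v^0}{w^0}+\frac{w^0}{v^0}+v^0w^0\Big|\frac{\bv}{v^0}-\frac{\bw}{w^0}\Big|^2
\approx\frac{v^0}{w^0}+\frac{w^0}{v^0}+v^0w^0\angle(\bv,\bw)^2 .
\end{equation}
For dyadic $\lambda\ge1$ we cut the \emph{shell} $\{\lambda\le v^0<2\lambda\}$ into $\lambda$ equal sectors, called \emph{cells}. Cells have area $2\pi$ and bounded diameter. In each cell $\kappa$ we mark a point $v_\kappa$, and we denote its shell by $\lambda(\kappa)$. Let $G(\kappa,\kappa')$ be the largest dyadic number not exceeding $v_\kappa\cdot v_{\kappa'}$. Given $\kappa$, there are $O(G)$ cells $\kappa'$ with $G(\kappa,\kappa')\le G$.

Let $g_v$ be the boost taking $(1,0,0)$ to $v$, and let $S_v=(v^0-\sigma\cdot\bv)^{1/2}$. In the frame $v$, a scalar $F$ and a spinor $\psi$ become
\[
F^v=F\circ g_v,\qquad\psi^v=S_v\,\psi\circ g_v .
\]
The operator $\D=-i\gamma^\mu\partial_\mu+M$ commutes with $\psi\mapsto\psi^v$. It is symmetric for the pairing
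\[
[\psi,\psi']=\int\psi'^\dag\beta\psi\,dxdt=[\psi^v,\psi'^v].
\]
Set $\|F\|_{\bL^{p,r}}=\sup_{|V|<1}\|F(t+V\cdot x,x)\|_{L^pL^r}$. A change of variables and the bound $|S_wS_v^{-1}|^2\le\operatorname{tr}(S_w^2S_v^{-2})=2v\cdot w$ give
\begin{equation}\label{frames}
\|F^v\|_{\bL^{p,r}}=\sup_{w\in\HH}(v\cdot w)^{\frac1r-\frac1p}\|F^w\|_{L^pL^r},\qquad
\|\psi^w\|_{L^pL^r}\ls(v\cdot w)^{\frac12+\frac1p-\frac1r}\|\psi^v\|_{\bL^{p,r}} .
\end{equation}

\subsection{Setup of the system and null structure}
Let $\la D\ra_m=\sqrt{m^2-\Delta}$ and $\phi_+=\phi+i\la D\ra_m^{-1}\partial_t\phi$, so that $\phi=\Re\phi_+$. Given an initial time $t_0$, let $\cT_\phi\psi$ and $\cN(\psi,\psi')$ be the solutions of
\[
\D\,\cT_\phi\psi=\phi\psi,\qquad(-i\partial_t+\la D\ra_m)\cN(\psi,\psi')=\la D\ra_m^{-1}(\psi'^\dag\beta\psi)
\]
that vanish at $t_0$. If $\psi_L,\phi_L$ are the free evolutions of $\psi(t_0),\phi_+(t_0)$, then \eqref{DKG} becomes
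\begin{equation}\label{DKGf}
\psi=\psi_L+\cT_{\Re\phi_+}\psi,\qquad\phi_+=\phi_L+\cN(\psi,\psi).
\end{equation}

A \emph{wave} of signed mass $a\in\{\pm m,\pm M\}$ with \emph{profile} $f$ is a function
\[
u(X)=\int_\HH e^{-iav\cdot X}f(t,v)\,dv .
\]
It is \emph{free} if $f$ does not depend on $t$. By Plancherel's theorem, $\|u(t)\|_{L^2}\approx\|(v^0)^{-1/2}f(t)\|_{L^2(\HH)}$. The conjugate $\bar u$ has mass $-a$ and profile $\bar f$. The wave with profile $1_Ef$ is denoted by $u_E$, and we say that $u$ is supported in $E$ if $u=u_E$.

With $\zeta=(v^1+iv^2)/(1+v^0)$, put
\[
\se_+(v)=\sqrt{1+v^0}\,(1,\zeta)^t,\qquad\se_-(v)=\sqrt{1+v^0}\,(\bar\zeta,1)^t .
\]
Then $\D(\se_\pm(v)e^{\mp iMv\cdot X})=0$ and $|S_w\se_\pm(v)|^2=2v\cdot w$. If $u$ has mass $\pm M$ and profile $f$, we let $\se u$ be the spinor with profile $\se_\pm f$. Every spinor $\chi\in L^\infty L^2$ splits orthogonally as $\se u_++\se u_-$, with $u_\pm$ of mass $\pm M$, and $\|\chi(t)\|_{L^2}\approx\sum_\pm\|f_\pm(t)\|_{L^2(\HH)}$.

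We use the null structure of \cite{DFS,BH} in the following form.

\begin{lem}\label{lem:null}
Let $n(v_1,v_2)=\se_{\pm'}(v_2)^\dag\beta\,\se_\pm(v_1)$. On a product of cells $\kappa_1\times\kappa_2$, $n$ is a sum of two terms $b_1(v_1)b_2(v_2)$ with $\sup|b_1|\sup|b_2|\ls G(\kappa_1,\kappa_2)^{1/2}$. If the two signs are opposite and $E_1\cup E_2$ has diameter $O(\rho)$, $\rho\ls1$, then the same holds on $E_1\times E_2$ with the bound $\rho$.
\end{lem}

\begin{proof}
Since $1+v^0=2/(1-|\zeta|^2)$, the distance formula in the Poincar\'e disc gives $|n|=2\cosh\frac12\dist(v_1,v_2)$ for equal signs and $|n|=2\sinh\frac12\dist(v_1,v_2)$ for opposite signs. Fix $v_*$ in $\kappa_1$, or in $E_1$. The vectors $\se_\pm(v_*)$ form a $\beta$-orthogonal basis. Hence $\se_\pm(v_1)=b(v_1)\se_\pm(v_*)+b'(v_1)\se_\mp(v_*)$ with $|b|=\cosh\frac12\dist(v_1,v_*)$ and $|b'|=\sinh\frac12\dist(v_1,v_*)$. Insert this into $n$.
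\end{proof}

\subsection{Modulation analysis}
Until Section \ref{sect:sharp} we assume $2M\ge m$. Let $u_0,u_1,u_2$ be waves of masses $m_0\in\{\pm m\}$ and $m_1,m_2\in\{\pm M\}$. Both nonlinearities lead to the form
\begin{equation}\label{T}
T(u_0,u_1,u_2)=[u_0\,\se u_1,\se\bar u_2]
=(2\pi)^2\!\int e^{-it\Omega}\,\delta\Big(\sum_jm_j\bv_j\Big)n(v_1,v_2)\prod_jf_j(t,v_j)\,dv_j\,dt,
\end{equation}
where $\Omega=\sum m_jv_j^0$. The signs in $n$ are opposite exactly when $m_1=m_2$.

By a \emph{triple} we mean three cells $(\kappa_0,\kappa_1,\kappa_2)$ containing points with $\sum m_j\bv_j=0$; the function $\Omega$ is only evaluated at such points. For a triple we write
\[
\lambda_j=\lambda(\kappa_j),\quad\lambda=\max_j\lambda_j,\quad\mu=\min_j\lambda_j,\quad
G_j=G(\kappa_k,\kappa_l),\quad\Gamma_j=G_j\lambda/\mu ,
\]
where $\{j,k,l\}=\{0,1,2\}$ throughout. The two largest $\lambda_j$ are comparable. Fix a large constant $C_0$. A triple is \emph{resonant} if $m_1=m_2=-m_0/2$, which forces $m=2M$, and $G_0\le C_0$.

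\begin{lem}\label{lem:res}
{\rm i)} On a resonant triple, $|\Omega|\approx\dist(v_1,v_2)^2/\lambda$.

{\rm ii)} Each non-resonant triple has a dyadic number $d$ with $4d\le|\Omega|\ls d$. It satisfies
\[
\mu^{-1}\ls d\ls\lambda,\qquad G_j\ls d(d+\lambda_j).
\]
If $\lambda_j\ll\lambda$ and $G_j\le\lambda$, then $d\ls\lambda_j$.

{\rm iii)} Consider the triples with given $\lambda_0,\lambda_1,\lambda_2,G_j$. Among them $d$ takes $O(\log2\Gamma_j)$ values, each pair $(\kappa_k,\kappa_l)$ occurs $O(G_j)$ times, and each cell occurs $O(\Gamma_j^2)$ times.
\end{lem}

\begin{proof}
Taking the Minkowski square of $m_kv_k+m_lv_l=(\Omega,0)-m_jv_j$ gives
\begin{equation}\label{res}
(m_k+m_l)^2-m_j^2+2m_km_l(v_k\cdot v_l-1)=\Omega(\Omega-2m_jv_j^0).
\end{equation}
We also note two consequences of \eqref{vw}. If $\lambda_j\approx\lambda$, then $G_j\gs\lambda/\mu$. If $\lambda_j\ll\lambda$ and $m_km_l>0$, then $\bv_k,\bv_l$ are almost antiparallel and $G_j\approx\lambda^2$.

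If all masses have the same sign, then $|\Omega|\approx\lambda$. Otherwise choose $j$ with $m_km_l>0$. Then $|\Omega-2m_jv_j^0|\approx\lambda$. Also $(m_k+m_l)^2\ge m_j^2$, with equality only if $j=0$ and $m=2M$. This proves i), and it gives $|\Omega|\approx G_j/\lambda\gs\mu^{-1}$ on non-resonant triples.

Now let $j$ be arbitrary. Since $d\lambda_j\gs1$, \eqref{res} gives $G_j\ls d(d+\lambda_j)$. If $\lambda_j\ll\lambda$ and $G_j\le\lambda$, then $m_km_l<0$, so $|m_kv_k^0+m_lv_l^0|\ls\lambda_j$ and $d\ls\lambda_j$. This proves ii).

By \eqref{res}, either $d\gs\lambda_j$ or $d\lambda_j\ls G_j$. Thus $\mu\ls d\ls\lambda$ or $1\ls d\mu\ls G_j$, which counts the values of $d$. Finally suppose $\lambda_k\le\lambda_l$. By \eqref{vw}, $\bv_k$ and $\bv_l$ lie within $O(G_j^{1/2})$ of the line $\R\bv_{\kappa_l}$, and hence so does $\bv_j$. So $\kappa_l$ leaves $O(G_j)$ choices for $\kappa_j$, and $\kappa_j$ leaves $O(\Gamma_j)$ choices for $\kappa_l$. Each of $\kappa_k,\kappa_l$ leaves $O(G_j)$ choices for the other.
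\end{proof}

\section{Function spaces and linear estimates}\label{sect:fs}

\subsection{Resolution space}
We use two structures.

\medskip
\noindent{\bf Variation at each frequency.} For a right-continuous $h:\R\to\C$ let
\[
\|h\|_{V^2}=\sup|h|+\sup_{t_1<t_2<\cdots}\Big(\sum_i|h(t_{i+1})-h(t_i)|^2\Big)^{1/2}.
\]
The Banach space $Y_a$ consists of the waves of mass $a$ with profile right-continuous in $t$ and
\[
\|u\|:=\|u^*\|_{L^2(\HH)}<\infty,\qquad u^*(v):=\|f(\cdot,v)\|_{V^2}.
\]
From now on all waves belong to these spaces. Multiplication of the profile by a bounded function of $v$ is a bounded operation, and $\sum\|u_E\|^2\le\|u\|^2$ for disjoint sets $E$. By dominated convergence, $f(t)$ has limits in $L^2(\HH)$ as $t\to\pm\infty$. Let $Y$ be the space of spinors $\chi=\se u_++\se u_-$ with norm $\|\chi\|=\|u_+\|+\|u_-\|$. A \emph{test} wave or spinor is one whose profiles have compact support in $\R\times\HH$.

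Fix a Schwartz function $\eta\ge0$ on $\R$ with integral one and Fourier support in $[-1,1]$. The operator $Q_{<d}$ convolves the profile in time with $d\,\eta(d\,\cdot)$, and $Q_{\ge d}=1-Q_{<d}$. We allow $d$ to depend on $v$. Since $\|h(\cdot+\tau)-h\|_{L^2}\le|\tau|^{1/2}\|h\|_{V^2}$, we have
\begin{equation}\label{mod}
(Q_{<d}u)^*\le u^*,\qquad\|Q_{\ge d}u\|_2\ls\|(d\,v^0)^{-1/2}u^*\|_{L^2(\HH)},\qquad\|u\|_\infty\le\|u^*\|_{L^1(\HH)}.
\end{equation}

\medskip
\noindent{\bf Atoms in moving frames.} Let $\bA=\bL^{8/7,8}\cap\bL^{8,8/7}$. By H\"older's inequality its norm controls $\bL^{p,p'}$ for $\frac87\le p\le8$, and in particular $L^2$. A spinor $\omega$ is an \emph{atom} if for some $v\in\HH$ and $R\ge1$
\[
\omega^v\text{ has spectrum in }\{|q|\le R\},\qquad\|\omega^v\|_\bA\le R^{-2}.
\]
We call it \emph{integrable} if also $\omega\in L^1L^2$. In that case all its derivatives lie in $L^1(L^2\cap L^\infty)$. Let $W$ be the space of sums $\sum\alpha_i\omega_i$ of atoms, normed by $\inf\sum|\alpha_i|$. For $\chi\in Y$ let
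\[
\|\chi\|_\sharp=\sup\{|[\chi,\D\omega]|:\omega\text{ an integrable atom}\}.
\]

The resolution space is $Y_m$ for $\phi_+$. For $\psi$ it is the space $Z$ with norm
\[
\|\psi\|_Z=\inf\{\|\chi\|+\|\chi\|_\sharp+\|\omega\|_W:\psi=\chi+\omega\}.
\]
By Lemma \ref{lem:atoms} below, $Z$ is a sum of two Banach spaces embedded in $L^\infty L^2$, so it is complete. Free Dirac solutions have $\|\psi_L\|_\sharp=0$, and hence $\|\psi_L\|_Z\ls\|\psi_L(t_0)\|_{L^2}$.

\subsection{The linear theory}
We use the Klein-Gordon Strichartz estimates (see \cite{BH2} or \cite[Proposition 3.1]{BB})
\begin{equation}\label{str0}
\|e^{it\la D\ra}h\|_{L^pL^r}\ls\|h\|_{H^{2/p}},\qquad\tfrac1p+\tfrac1r=\tfrac12,\quad2<p<\infty ,
\end{equation}
together with the transference arguments of \cite{KT,HHK}. A \emph{step wave} has a profile that takes constant values $f_i$ on finitely many intervals partitioning $\R$. For such a wave let $\|u\|_{(p)}=(\sum\|f_i\|_{L^2}^p)^{1/p}$.

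\begin{lem}\label{lem:str}
{\rm i)} For $(p,r)$ as in \eqref{str0} and $w\in\HH$,
\begin{equation}\label{str}
\|u^w\|_{L^pL^r}\ls\|(v\cdot w)^{\frac1p-\frac1r}u^*(v)\|_{L^2(\HH)} .
\end{equation}
In particular $\|u\|_4\ls\|u\|$. If $u$ is supported in $\{v\cdot w\ls G\}$, then $\|u^w\|_{\bL^{p,r}}\ls G^{1/2}\|u\|$.

{\rm ii)} Let $B$ be a bilinear spatial Fourier multiplier with bounded symbol, acting on waves supported in two given bounded sets. Suppose that $\|B(u,u')\|_2\le K_1\|u\|\|u'\|$ for free waves and $\|B(u,u')\|_2\le K_2\|u\|_{(4)}\|u'\|_{(4)}$ for step waves. Then $\|B(u,u')\|_2\ls_\eps K_1^{1-\eps}K_2^\eps\|u\|\|u'\|$ for all waves and $0<\eps<1$.
\end{lem}

\begin{proof}
If $\|u\|=1$, then $f:\R\to L^2(\HH)$ has $2$-variation at most one. Stopping each time $f$ has moved by $2^{-n}$ approximates it within $2^{-n}$ by a function with $O(4^n)$ steps. Taking differences gives $u=\sum_{n\ge0}u_n$, with step waves $u_n$ such that $\|u_n\|_{(p)}\ls2^{-n(1-2/p)}$.

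For free waves, \eqref{str} follows from \eqref{str0}, because $u^w$ is the free wave with profile $f\circ g_w$. For functions with disjoint supports, the $L^pL^r$ norm of the sum is at most the $\ell^{\min(p,r)}$ sum of the norms. Since $\min(p,r)>2$, the decomposition above, performed in the weighted space, proves \eqref{str}. The last claim in i) follows from \eqref{frames}.

In ii), square summing over pairs of steps gives $\|B(u_n,u'_{n'})\|_2\ls K_1$. The second hypothesis gives the bound $K_22^{-(n+n')/2}$. Take a geometric mean and sum.
\end{proof}

\begin{lem}\label{lem:lin}
Let $F\in L^\infty(L^1+L^2)$. If $\D\chi=F$ and $\chi(t_0)\in L^2$, then
\[
\|\chi\|\ls\|\chi(t_0)\|_{L^2}+\sup\{|[F,\chi']|:\chi'\text{ a test spinor},\ \|\chi'\|\le1\}.
\]
If $(-i\partial_t+\la D\ra_m)u=\la D\ra_m^{-1}F$ and $u(t_0)=0$, then $\|u\|\ls\sup|\int F\bar u'|$, over test waves $u'$ in the unit ball of $Y_m$. When the right-hand sides are finite, $\chi\in C(\R;L^2)$ and $u\in C(\R;H^{1/2})$.
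\end{lem}

\begin{proof}
Each profile $f$ of the solution is locally absolutely continuous in $t$ for almost every $v$. The pairing of $F$ with the test function of profile $h$ is a constant multiple of $\iint\partial_tf\,\bar h\,dvdt$. Fix a finite set of times and a bounded set of $v$. Choose measurably points $t_i(v)$ in the finite set that maximize $\Sigma(v)=\sum|f(t_{i+1},v)-f(t_i,v)|^2$. Let $h=f(t_{i+1},v)-f(t_i,v)$ on $[t_i,t_{i+1})$, and $h=0$ elsewhere. Then $\iint\partial_tf\,\bar h=\int\Sigma\,dv<\infty$ and $\|h(\cdot,v)\|_{V^2}\ls\Sigma(v)^{1/2}$. So $(\int\Sigma)^{1/2}$ is bounded by the supremum. Now exhaust $\mathbb Q$ and $\HH$. Continuity follows by dominated convergence.
\end{proof}

\begin{lem}\label{lem:atoms}
Every atom $\omega$ is continuous in $t$ with values in $L^2$ and tends to $0$ as $t\to\pm\infty$. For all $w\in\HH$ and all atoms $\omega'$,
\[
\|\omega^w\|_{L^\infty L^2}+\|\D\omega^w\|_{L^\infty L^2}\ls1,\qquad|[\D\omega',\omega]|\ls1,\qquad|[\phi\omega',\omega]|\ls\|\phi\|_4 .
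\]
\end{lem}

\begin{proof}
Bernstein's inequality gives $\|\omega^v\|_{\bL^{\infty,2}}+\|\D\omega^v\|_{\bL^{\infty,2}}\ls R^{3/2}\|\omega^v\|_2\ls1$. The exponent in the second part of \eqref{frames} vanishes for $(p,r)=(\infty,2)$ and for $(p,r)=(4,\frac43)$. This gives the first bound, and also $\|\omega^w\|_{L^4L^{4/3}}\ls1$. In the frame $w$ of $\omega'$, both $\omega'^w$ and $\D\omega'^w$ are bounded in $L^{4/3}L^4$, so H\"older's inequality gives the other two bounds. Continuity and decay hold because $\omega,\partial_t\omega\in L^2(\R^{1+2})$.
\end{proof}

Atoms will be produced by the next lemma. We fix $N=300$ and a sufficiently large dyadic constant $C_1\gg C_0$.

\begin{lem}\label{lem:ell}
Let $R\ge C_1$ and $\nu\le v^0R^{-N}$, and let $H$ be a spinor such that $H^v$ has spectrum in $\{|q|\ls R\}$. Then $P_{\le\nu}H=\alpha\D\omega$ for an atom $\omega$ and a number
\[
0\le\alpha\ls R^5\|(P_{\le\nu}H)^v\|_\bA\ls R^{5+(2-N)/8}\|H^v\|_{\bL^{1,4}\cap\bL^{4,1}},
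\]
provided the middle term is finite. The atom is integrable if $H\in L^1L^2$.
\end{lem}

\begin{proof}
We may assume $\nu\ge1$, so that $v^0\ge R^N$, and after a rotation $\bv=(|\bv|,0)$. Let $\ell=v^0+|\bv|$ and $q_\pm=q^0\pm q^1$. The first spatial component of $g_vq$ is $\frac12(\ell q_+-q_-/\ell)$. Hence the spectrum of $(P_{\le\nu}H)^v$ lies in the box
\[
|q_+|\ls R^{-N},\qquad|q_-|\ls R,\qquad|q^2|\ls R .
\]
On the double of this box, $M^2-q\cdot q=M^2-q_+q_-+|q^2|^2\gs1+|q^2|^2$. The inverse of the symbol of $\D$ is an affine function of $q$ divided by $M^2-q\cdot q$. After the box is rescaled to a unit cube, its derivatives of order at most two are $O(R^3)$. Multiplied by a cutoff adapted to the box, it therefore has a kernel of $L^1$ norm $O(R^3)$. Convolving with this kernel and normalizing gives the atom and the first bound. The cutoff itself has a kernel of $L^{8/7}$ norm $O(R^{(2-N)/8})$, so Young's inequality gives the second bound.
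\end{proof}

\section{Nonlinear estimates and the proof of the main result}\label{sect:nl}

Theorem \ref{thm:main} will follow from the next proposition, in which the constants do not depend on $t_0$.

\begin{pro}\label{mainpro}
{\rm i)} For $\phi\in Y_{\pm m}$ and $\psi,\psi'\in Z$,
\[
\|\cT_\phi\psi\|_Z\ls\|\phi\|\|\psi\|_Z,\qquad\|\cN(\psi,\psi')\|\ls\|\psi\|_Z\|\psi'\|_Z .
\]
The two outputs are continuous in time, in $L^2$ and $H^{1/2}$ respectively.

{\rm ii)} There is $\theta>0$ such that every free wave $\phi_L\in Y_{\pm m}$ has an absolutely continuous measure $\fm$ on $\R$, of mass at most one, with
\[
\|\cT_{1_I\phi_L}\psi\|_Z\ls\fm(I)^\theta\|\phi_L\|\|\psi\|_Z\qquad\text{for all intervals }I.
\]
\end{pro}

\subsection{Bilinear estimates}

\begin{lem}\label{lem:bil}
Let $u,u'$ be supported in the shells $\lambda\le\lambda'$. Let $B(u,u')$ be a sum of terms $b(D)\big(b'(D)u_\kappa\cdot b''(D)u'_{\kappa'}\big)$ with $|b|,|b'|,|b''|\le1$ and $G(\kappa,\kappa')=G$, in which each pair of cells occurs $O(G)$ times. Assume that the total symbol of $B$ is $O(1)$ and that the output has spatial frequencies $O(\nu)$, $\nu\ge1$. Then, for small $\eps>0$,
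\[
\|B(u,u')\|_2\ls_\eps G^{-\frac14+\eps}\,\vartheta^{\frac12-\eps}\|u\|\|u'\|,
\]
where $\vartheta=\nu/\lambda'$ if $\nu\ll\lambda'$ and $G>C_0$, and $\vartheta=1$ otherwise.
\end{lem}

\begin{proof}
First let the waves be free, with masses $a,a'$. If $G\ls\lambda'/\lambda$, we majorize the space-time Fourier transform of $B(u,u')$ by that of the product of the waves with profiles $|f|,|f'|$. By \eqref{str} in $L^{8/3}L^8$ and $L^8L^{8/3}$, this gives the constant $(\lambda/\lambda')^{1/4}\ls G^{-1/4}$.

Now let $G\gg\lambda'/\lambda$, which covers the case $\vartheta\ne1$. By almost orthogonality we may restrict both spatial frequencies to squares of side $\ell=\min(\lambda,\nu)$. By Cauchy-Schwarz, the square of the constant is at most
\[
C\sup_{q\ne0}\iint\delta(q-av-a'v')\,dvdv',
\]
integrated over the support of the symbol. The constraint confines $v$ to a plane section of $\HH$, so $\bv$ lies on arcs of a conic of total length $O(\ell)$. With $\bq$ fixed, the gradient of $av^0+a'v'^0$ in $a\bv$ is $\bv/v^0-\bv'/v'^0$. By \eqref{vw} it has size $(G/\lambda\lambda')^{1/2}$. The integral is therefore $O(\ell(\lambda\lambda'G)^{-1/2})$. In both cases free waves obey the estimate with $K_1\approx G^{-1/4}\vartheta^{1/2}$.

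For general waves, group the cells of each shell into sectors of aperture $(G/\lambda\lambda')^{1/2}$. By \eqref{vw}, each group has $O(G)$ cells and interacts with $O(1)$ groups. For one pair of groups, the $L^4$ estimate gives $K_2\ls G^3$ in Lemma \ref{lem:str} ii). Apply that lemma and sum over the groups by Cauchy-Schwarz.
\end{proof}

\begin{lem}\label{lem:ref}
Let $E,E'\subset\HH$ have diameters $O(\eps_0\rho)$ and distance $\approx\rho$, where $\rho\ls1$ and $\eps_0$ is a small constant. If $u$ is supported in $A\subset E$ and $u'$ in $E'$, then
\[
\|uu'\|_2\ls(|A|/\rho^2)^{1/10}\|u\|\|u'\| .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:str} ii) with $K_2\approx1$, it suffices to treat free waves with the exponent $\frac18$. After conjugating we may assume $a,a'>0$, and then $f,f'\ge0$. We have
\[
\|uu'\|_2^2=C\int f(v)f(w)f'(v')f'(w')\,\delta(av+a'v'-aw-a'w')\,dvdwdv'dw' .
\]
By symmetry we may replace $f'(v')f'(w')$ by $f'(v')^2$ in an upper bound. Integrating in $w'$ gives $\|uu'\|_2^2\ls\|f'\|_{L^2}^2\sup_{v'\in E'}\int f\,\mathcal Rf$, where
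\[
\mathcal Rf(v)=\int\delta(h(v,w))f(w)\,dw,\qquad h(v,w)=(av+a'v')\cdot(v-w).
\]
On $\HH$ we have $h(v,w)=a+v\cdot(a'v'-aw)-a'v'\cdot w$, which is affine in $v$. Next,
\[
\|\mathcal Rf\|_{L^2(E)}^2=\iint f(w_1)f(w_2)\int_E\delta(h(v,w_1))\,\delta(h(v,w_2))\,dv\,dw_1dw_2 .
\]

Let $w_1\ne w_2$, and let $v\in E$ be a common zero. In the rest frame of $v$ we have $|\bw_i|\ls\eps_0\rho$ and $|\bv'|\approx\rho$. Subtracting the two equations gives
\[
a'\bv'\cdot(\bw_1-\bw_2)=(a+a'v'^0)(w_1^0-w_2^0)=O(\eps_0\rho|\bw_1-\bw_2|).
\]
So $\bw_1-\bw_2$ is almost perpendicular to $\bv'$. The Jacobian of the two equations at $v$ is then
\[
a\,|(a'\bv'-a\bw_1)\wedge(\bw_1-\bw_2)|\approx\rho\dist(w_1,w_2).
\]
In particular the two affine equations define a line, which meets $\HH$ at most twice. The inner integral is thus $O(\rho^{-1}\dist(w_1,w_2)^{-1})$. Since $\int_A\dist(w_1,w_2)^{-1}dw_2\ls|A|^{1/2}$, Schur's test gives $\|\mathcal Rf\|_{L^2(E)}\ls(|A|/\rho^2)^{1/4}\|f\|_{L^2}$, as required.
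\end{proof}

\subsection{Estimates for dyadic pieces - part 1}
In trilinear expressions we assume that one of $u_0,u_1,u_2$ is a test wave. Then \eqref{T} converges absolutely and may be partitioned in $(v_0,v_1,v_2)$. Define
\[
R(\kappa,\kappa')=C_1G(\kappa,\kappa')^{10},\qquad\nu(\kappa,\kappa')=\lambda(\kappa')R(\kappa,\kappa')^{-N}.
\]
Let $T^\circ$ be obtained from \eqref{T} by inserting on each triple the factor
\begin{equation}\label{cut}
1-\varphi_{\nu(\kappa_0,\kappa_1)}(m_2\bv_2)-\varphi_{\nu(\kappa_0,\kappa_2)}(m_1\bv_1).
\end{equation}
This removes the interactions in which one spinor has very low frequency. If $G_0\le C_0$, then $\lambda_1\approx\lambda_2$, and the factor equals one because $C_1$ is large.

\begin{pro}\label{P1}
$|T^\circ(u_0,u_1,u_2)|\ls\|u_0\|\|u_1\|\|u_2\|$.
\end{pro}

\begin{proof}
On a set where $|\Omega|\ge4d$, the form vanishes if $Q_{<d}$ is applied to all three waves. So the contribution of such a set equals
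\begin{equation}\label{split}
T^0+T^1+T^2,
\end{equation}
where in $T^j$ we apply $Q_{\ge d}$ to $u_j$ and $Q_{<d}$ to each $u_i$ with $i<j$.

\medskip
\noindent{\it Contribution of the non-resonant triples.} We use \eqref{split} with the $d$ of Lemma \ref{lem:res}. Fix $j$, and call the set of triples with given $\lambda_0,\lambda_1,\lambda_2,G_j,d$ a \emph{block}. Let $G_*$ be the largest value of $G_0$ in the block; then $G_*\ls d\lambda$. Place $Q_{\ge d}u_j$ in $L^2$, and apply Lemmas \ref{lem:null} and \ref{lem:bil} to the other two waves with $\nu=\lambda_j$. The sum of $T^j$ over the block is then bounded by the product of the norms of the three shell pieces times
\begin{equation}\label{block}
\Big(\frac{G_*}{d\lambda_j}\Big)^{\frac12}G_j^{-\frac14+\eps}\vartheta^{\frac12-\eps}
\ls\Big(\frac\lambda{\lambda_j}\Big)^{\frac12}G_j^{-\frac14+\eps}\vartheta^{\frac12-\eps}.
\end{equation}
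In the first three cases below we show that this is $O(\Gamma_j^{-c})$ for some $c>0$, if $\eps$ is small.

{\bf Case 1:} $\lambda_j\approx\lambda$. Then \eqref{block} is $O(G_j^{-1/5})$, and $G_j\gs\lambda/\mu$. This case does not use \eqref{cut}, and it applies equally to a single triple.

{\bf Case 2:} $\lambda_j\ll\lambda$ and $j\ne0$. Then \eqref{cut} vanishes unless $\lambda/\mu\ls G_j^{10N}$. If $G_j\le C_0$, this gives $\Gamma_j\ls1$. Otherwise $\vartheta\approx\mu/\lambda$, and \eqref{block} is $O(G_j^{-1/4}\Gamma_j^\eps)$, which suffices.

{\bf Case 3:} $j=0$, $\lambda_0\ll\lambda$ and $G_0>C_0$. Again $\vartheta\approx\mu/\lambda$. If $G_0>\lambda$, the bound $G_0^{-1/4}\Gamma_0^\eps$ suffices. Otherwise Lemma \ref{lem:res} gives $G_*=G_0\ls d\lambda_0$, and the left side of \eqref{block} is $O(\Gamma_0^{-1/5})$.

By Lemma \ref{lem:res} iii), a given shell occurs in $O((\log2\Gamma)^C)$ blocks with $\Gamma_j\le\Gamma$. Hence Cases 1--3 can be summed by Cauchy-Schwarz.

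{\bf Case 4:} $j=0$, $\lambda_0\ll\lambda$ and $G_0\le C_0$. Here we sum over $\kappa_0$ first, with $\kappa_1,\kappa_2$ fixed. Since $d\lambda_0\gs1$, orthogonality gives $\|\sum_{\kappa_0}Q_{\ge d}u_{0,\kappa_0}\|_2\ls\|u_0\|$. The other two waves carry no modulation cutoff, and we place them in $L^4$. The resulting bound $\|u_0\|\|u_{1,\kappa_1}\|\|u_{2,\kappa_2}\|$ is summable over the pairs with $G_0\le C_0$.

\medskip
\noindent{\it Contribution of the resonant triples.} Fix $\kappa_1,\kappa_2$ and sum over $\kappa_0$. Both cells lie in a ball $\mathcal B=\{v\cdot v_*\le C\}$, which is convex in the variable $\bv$. Since $\bv_0=\frac12(\bv_1+\bv_2)$, we may restrict $u_0$ to $\mathcal B$ as well. These balls have bounded overlap, so it suffices to treat one pair.

Use on $\mathcal B$ the linear coordinates $y=(\bv_\parallel/v_*^0,\bv_\perp)$, relative to the direction of $\bv_*$. In polar coordinates for $\bv$ the metric is $dr^2/(1+r^2)+r^2d\alpha^2$. On $\mathcal B$ we have $\la r\ra\approx v_*^0$ and $\angle(\bv,\bv_*)\ls1/v_*^0$. Hence $\dist(v,v')\approx|y-y'|$ there.

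A Whitney decomposition partitions $\kappa_1\times\kappa_2$, off the diagonal, into products $E_1\times E_2$. Here $E_1,E_2$ lie in $y$-squares of side $\eps_0\rho$ at distance $\approx\rho=2^i\ls1$. Then $v_0$ is confined to a set $E_0$ of diameter $O(\eps_0\rho)$ at distance $\approx\rho$ from both. For fixed $\rho$, each of the three families of sets has bounded overlap.

On each such Whitney triple we use \eqref{split} with $d\approx\rho^2/\lambda$. The factor $\rho$ from Lemma \ref{lem:null} cancels the factor $\rho^{-1}$ from \eqref{mod}. Thus $|T^j|$ is bounded by two terms of the form
\begin{equation}\label{whit}
\|u_{j,E_j}\|\,\|\tilde u_{k,E_k}\tilde u_{l,E_l}\|_2,
\end{equation}
where a tilde indicates a bounded spatial multiplier and possibly $Q_{<d}$.

To sum over $\rho$ we use level sets. For a wave $u$, let $h_n$ be the value at $4^n$ of the decreasing rearrangement of $u^*$. For $n\in\Z$ set $A_n=\{h_n<u^*\le h_{n-1}\}$, $c_n(u)=2^nh_{n-1}$ and $u^n=u_{A_n}$. Then $u=\sum u^n$, and
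\begin{equation}\label{level}
|A_n|\le4^n,\qquad(u^n)^*\le2^{-n}c_n(u),\qquad\sum_nc_n(u)^2\ls\|u\|^2 .
\end{equation}
Insert $u_k^n$ and $u_l^{n'}$ into \eqref{whit}, and sum over the Whitney triples of scale $2^i$. If $n\le i$, Lemma \ref{lem:ref} gains $2^{(n-i)/5}$. If $n>i$, we use the $L^4$ estimate and $\|u^n_{k,E_k}\|\ls2^{i-n}c_n(u_k)$. In both cases the other two factors are summed by Cauchy-Schwarz. The same argument applies with $k,l$ exchanged. The geometric mean of the two bounds is
\begin{equation}\label{resbound}
2^{-(|n-i|+|n'-i|)/10}\,\|u_j\|\,c_n(u_k)\,c_{n'}(u_l).
\end{equation}
By \eqref{level}, its sum over $i,n,n'$ is $O(\|u_0\|\|u_1\|\|u_2\|)$.
\end{proof}

\subsection{Estimates for dyadic pieces - part 2}
We now treat the interactions removed by \eqref{cut}, and then the product of a scalar wave with an atom.

\begin{pro}\label{P2}
There are atoms $\omega_\iota$, numbers $\alpha_\iota\ge0$ and spinors $J_\iota$, depending only on $u_0,u_1$, such that
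\[
\sum_{\kappa_0,\kappa_1}P_{\le\nu(\kappa_0,\kappa_1)}(u_{0,\kappa_0}\,\se u_{1,\kappa_1})=\sum_\iota(\alpha_\iota\D\omega_\iota+J_\iota),
\]
\[
\sum_\iota\alpha_\iota\ls\|u_0\|\|u_1\|,\qquad\sum_\iota|[J_\iota,\se\bar u_2]|\ls\|u_0\|\|u_1\|\|u_2\| .
\]
The atoms are integrable if $u_0$ or $u_1$ is a test wave.
\end{pro}

\begin{proof}
Let $u_0,u_1$ be supported in $\kappa_0,\kappa_1$, and let all three waves have norm one. Write $G=G(\kappa_0,\kappa_1)$, $R_0=R(\kappa_0,\kappa_1)$, $v=v_{\kappa_1}$ and $\nu_R=\lambda_1R^{-N}$. We may assume $\lambda_0\approx\lambda_1$, as the term vanishes otherwise. Let $F=u_0\,\se u_1$. For dyadic $R\ge R_0$ let
\[
F_R=Q_{<R/\lambda_1}u_0\cdot\se Q_{<R/\lambda_1}u_1,
\]
and set $F_{R_0/2}=0$. Summation by parts gives the finite sum $P_{\le\nu_{R_0}}F=\sum_{R\ge R_0}(H_R+J_R)$, where
\[
H_R=P_{\le\nu_R}(F_R-F_{R/2}),\qquad J_R=(P_{\le\nu_R}-P_{\le\nu_{2R}})(F-F_R).
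\]
We claim that $H_R=\alpha_R\D\omega_R$ for an atom $\omega_R$, and that
\begin{equation}\label{claim}
\alpha_R+|[J_R,\se\bar u_2]|\ls R^{-2/5}.
\end{equation}
For fixed $R$, each cell belongs to $O(R^{1/10})$ pairs with $R_0\le R$. So the proposition follows from \eqref{claim} and Schur's test.

For waves $u,u'$ supported in the two cells, in either order, we have
\begin{equation}\label{low}
\|P_{\le\nu}(Q_{\ge R/\lambda_1}u\cdot u')\|_2\ls R^{-1/2}(\nu/\lambda_1)^{1/2}\|u\|\|u'\| .
\end{equation}
Indeed, we may localize both spatial frequencies to squares of side $\nu$. A cell lies in a strip of width $O(1)$, so it meets such a square in a set of hyperbolic area $O(\nu/\lambda_1)$. Now use the $L^2$ and $L^\infty$ bounds in \eqref{mod}.

\medskip
\noindent{\it Contribution of $H_R$.} The spectrum of $F_R^v$ lies in $\{|q|\ls R\}$, because $G\le R$ and $v^0\approx\lambda_1$. Also $S_v\se_\pm$ is bounded on $\kappa_1$. So Lemma \ref{lem:str} i) and H\"older's inequality give
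\[
\|H_R^v\|_{\bL^{p,p'}}\ls G^{1/2},\qquad p=14,\ \tfrac{14}{13}.
\]
Moreover $\|H_R^v\|_2\ls R^{-N/4}$. For $R>R_0$ this follows from \eqref{low}, since $F_R-F_{R/2}$ is a sum of products with a factor of high modulation. For $R=R_0$ and $G>C_0$ it follows from Lemma \ref{lem:bil}. In the remaining case $R\ls1$, and the $L^4$ estimate suffices. By Lemma \ref{lem:ell} and interpolation,
\begin{equation}\label{alpha}
\alpha_R\ls R^5\|H_R^v\|_\bA\ls R^6\|H_R^v\|_2^{1/8}\ls R^{-3}.
\end{equation}
If $u_0$ or $u_1$ is a test wave, then $F_R\in L^1L^2$ and $\omega_R$ is integrable.

\medskip
\noindent{\it Contribution of $J_R$.} Here $\lambda_2\approx\nu_R$. So $O(G)$ triples contribute, all non-resonant and with $\lambda/\mu\approx R^N$. The difference $F-F_R$ is a sum of two products, each containing a factor $Q_{\ge R/\lambda_1}$. Apply \eqref{split} to each product and each triple. By Case 1 above, $|T^j|\ls G_j^{-1/5}\ls R^{-1}$ for $j=0,1$. By \eqref{mod}, \eqref{low} and $G_0\ls d\lambda$,
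\[
|T^2|\ls(d\lambda)^{1/2}(d\mu)^{-1/2}R^{-1/2}(\mu/\lambda)^{1/2}=R^{-1/2}.
\]
Since $G\le R^{1/10}$, this proves \eqref{claim}.
\end{proof}

\begin{pro}\label{P3}
Let $\phi\in Y_{\pm m}$, let $\omega$ be an atom, and put $\delta(\phi)=\|\phi\|_4^{1/3}\|\phi\|^{2/3}$. Then $\phi\omega=\sum_\Lambda(\alpha_\Lambda\D\omega_\Lambda+J_\Lambda)$ in $L^1L^2$, with integrable atoms $\omega_\Lambda$, numbers $\alpha_\Lambda\ge0$, and
\[
\sum_\Lambda\alpha_\Lambda\ls\delta(\phi),\qquad\sum_\Lambda|[J_\Lambda,\chi]|\ls\delta(\phi)\|\chi\|\quad\text{for all }\chi\in Y.
\]
\end{pro}

\begin{proof}
Let $v,R$ be the parameters of $\omega$. Take a smooth space-time Littlewood-Paley decomposition $\phi=\sum_{\Lambda\ge\Lambda_0}\phi_\Lambda$ in the frame $v$. Here $\Lambda_0$ is the least dyadic number with $\Lambda_0\ge\max(R,C_1)$, and the first piece contains all lower frequencies. The series converges in $L^4$, and $\omega\in L^{4/3}L^4$ by \eqref{frames}. So $\sum\phi_\Lambda\omega$ converges in $L^1L^2$.

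Let $\nu=v^0\Lambda^{-N}$. Since $\|\phi_\Lambda\|_8\ls\Lambda^{3/8}\|\phi\|_4$, the same bound holds for $(\phi_\Lambda\omega)^v$ in $\bL^{1,4}\cap\bL^{4,1}$. Lemma \ref{lem:ell} gives $P_{\le\nu}(\phi_\Lambda\omega)=\alpha_\Lambda\D\omega_\Lambda$ with $\alpha_\Lambda\ls\Lambda^{-1}\|\phi\|_4$. It remains to estimate $J_\Lambda=(1-P_{\le\nu})(\phi_\Lambda\omega)$.

\medskip
\noindent{\it The size of $J_\Lambda$.} We first show that
\begin{equation}\label{reg}
\|\phi_\Lambda^v\|_{L^8L^{8/3}}\ls\Lambda^{-1/24}\|\phi\|\qquad\text{for }\Lambda>\Lambda_0 .
\end{equation}
Let $\|\phi\|=1$ and $E=\{w:w\cdot v\le\Lambda^{1/4}\}$. By \eqref{str}, $\phi-\phi_E$ contributes $O(\Lambda^{-1/16})$. Let $d=c\Lambda/v^0$ with $c$ small. Then $(Q_{<d}\phi_E)^v$ has spectrum in $\{|q|\ll\Lambda\}$ and does not contribute. On $E$ we have $w^0\gs v^0\Lambda^{-1/4}$, and $|E|\ls\Lambda^{1/4}$. So by \eqref{mod}, $Q_{\ge d}\phi_E$ is $O(\Lambda^{-3/8})$ in $L^2$ and $O(\Lambda^{1/8})$ in $L^\infty$, hence $O(\Lambda^{-1/8})$ in $L^4$. By \eqref{str} it is $O(1)$ in $L^{16}L^{16/7}$ of the frame $v$. Interpolation proves \eqref{reg}.

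Interpolating \eqref{reg} with $L^4$ gives $\|\phi_\Lambda^v\|_{L^6L^3}\ls\Lambda^{-1/36}\delta(\phi)$. Let $p=10^5$ and $\frac1r=\frac12-\frac1p$. We place $\omega^v$ in $L^bL^{b'}$ with $\frac1b=\frac56-\frac1p$ and obtain
\begin{equation}\label{Jsize}
\|J_\Lambda^v\|_{L^{p'}L^{r'}}\ls\Lambda^{-1/36}\delta(\phi).
\end{equation}
This also holds for $\Lambda=\Lambda_0$, where the decay comes from $\|\omega^v\|_\bA\le R^{-2}$.

\medskip
\noindent{\it The pairing with $\chi$.} The spatial frequencies of $J_\Lambda$ satisfy $v^0\Lambda^{-N}\le\la\xi\ra\ls v^0\Lambda$, so only $O(\log\Lambda)$ shells of $\chi$ contribute. Let $\chi=\se u$, with $u$ supported in one such shell $\mu$ and $\|u\|=1$. Split $u=u'+u''$, where $u'$ is the restriction to $\{w\cdot v\le C\Lambda^2\}$ and $C$ is large. By \eqref{str} and $|S_v\se_\pm(w)|^2=2v\cdot w$, we have $\|(\se u')^v\|_{L^pL^r}\ls\Lambda^{4/p}$.

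If $u''\ne0$, then $v^0\gg1$, because $w\cdot v\ls\Lambda(v^0)^2$ on the shell. Let $d(w)=c\,(w\cdot v)/v^0$ with $c$ small. The frequencies $q$ of $Q_{<d}u''$ have $|q\cdot v|\gg\Lambda$, so this part is orthogonal to $J_\Lambda$. Let $U$ be the Fourier restriction of $(\se Q_{\ge d}u'')^v$ to the ball $\{|q|\ls\Lambda\}$ containing the spectrum of $J_\Lambda^v$. By \eqref{mod},
\[
\|U\|_2\ls(v^0/\mu)^{1/2}\ls\Lambda^{N/2}.
\]
On the spectrum of $U$ we have $\big||\bv|q^0+v^0\bq_\parallel\big|\ls\mu$. So for fixed $\bq$, the variable $q^0$ ranges over an interval of length $O(\mu/v^0)$. Bernstein's inequality now gives $\|U\|_{L^\infty L^2}\ls1$ and $\|U\|_4\ls\Lambda^N$. Hence $\|U\|_{L^pL^r}\ls\Lambda^{4N/p}$. Since $4N/p<1/36$, the proposition follows from \eqref{Jsize}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainpro} i)]
Let $\chi,\chi'\in Y$, and let one of $\phi,\chi,\chi'$ be a test function. Apply Proposition \ref{P2} to $(\phi,\chi)$ and to $(\bar\phi,\chi')$; these account for the two terms subtracted in \eqref{cut}. Together with Proposition \ref{P1} this gives
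\begin{equation}\label{dec}
[\phi\chi,\chi']=\sum\alpha_\iota[\D\omega_\iota,\chi']+\sum\alpha'_\iota[\chi,\D\omega'_\iota]+O(\|\phi\|\|\chi\|\|\chi'\|),
\end{equation}
with $\sum\alpha_\iota\ls\|\phi\|\|\chi\|$ and $\sum\alpha_\iota'\ls\|\phi\|\|\chi'\|$. Also, Proposition \ref{P3} and Lemma \ref{lem:atoms} give
\begin{equation}\label{atomZ}
|[\phi\omega,\psi]|\ls\delta(\phi)\|\psi\|_Z\qquad\text{for every atom }\omega .
\end{equation}

If $\phi$ is a test wave, all atoms in \eqref{dec} are integrable, so the two sums are controlled by $\|\chi'\|_\sharp$ and $\|\chi\|_\sharp$. With \eqref{atomZ} we get $|[\phi\psi,\psi']|\ls\|\phi\|\|\psi\|_Z\|\psi'\|_Z$. By Lemma \ref{lem:lin}, this is the estimate for $\cN$.

For $\cT_\phi$, write $\psi=\chi+\omega$ almost optimally in $Z$. Let $\omega_1$ be the sum of $\sum\alpha_\iota\omega_\iota$ and of the atomic parts that Proposition \ref{P3} assigns to the atoms of $\omega$, taken with their coefficients. Then $\|\omega_1\|_W\ls\|\phi\|\|\psi\|_Z$. The function $\chi_1=\cT_\phi\psi-\omega_1$ solves
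\[
\D\chi_1=\phi\psi-\D\omega_1\in L^\infty(L^1+L^2),\qquad\chi_1(t_0)=-\omega_1(t_0).
\]
If $\chi'$ is a test spinor, the atoms $\omega_\iota'$ are integrable. So \eqref{dec} and Proposition \ref{P3} give $|[\D\chi_1,\chi']|\ls\|\phi\|\|\psi\|_Z\|\chi'\|$, and Lemma \ref{lem:lin} bounds $\|\chi_1\|$. For an integrable atom $\tilde\omega$,
\[
[\chi_1,\D\tilde\omega]=[\psi,\bar\phi\tilde\omega]-[\D\omega_1,\tilde\omega],
\]
so \eqref{atomZ} and Lemma \ref{lem:atoms} bound $\|\chi_1\|_\sharp$. Continuity in time follows from Lemmas \ref{lem:lin} and \ref{lem:atoms}.
\end{proof}

\subsection{Estimates for large free waves}

\begin{proof}[Proof of Proposition \ref{mainpro} ii)]
Let $\|\phi_L\|=1$ and $\phi=u_0=1_I\phi_L$, with $1_I$ right-continuous. Then $\phi^*\le3\phi_L^*$, so we may use the level sets of $\phi_L$ for $\phi$. The letter $\fm$ denotes various absolutely continuous measures of mass $O(1)$ that do not depend on $I$ or on the spinors. By the proof of i), it suffices to gain a factor $\fm(I)^\theta$ in the bounds of Propositions \ref{P1}, \ref{P2} and \ref{P3}. For the last of these we take $\fm(I)=\|1_I\phi_L\|_4^4$.

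\medskip
\noindent{\it A single triple.} Let $u$ be the restriction of $\phi_L$ to a set of diameter $O(\rho)$, $\rho\ls1$, on which $v^0\approx\lambda_0$. A product of at most two modulation operators maps $1_Iu$ to $\tilde u=(1_I*\varsigma)(t)\,u$. Here $\varsigma$ is a signed measure of total variation at most $4$, independent of $I$. Put
\[
\fm(I)=\|u\|^{-4}\int(1_I*|\varsigma|)\,|u|^4\,dxdt .
\]
Then $\|\tilde u\|_4\ls\fm(I)^{1/4}\|u\|$. If one of the operators is $Q_{\ge d}$ with $d\gs\rho^2/\lambda_0$, then $\|1_I*\varsigma\|_{L^1}\ls d^{-1}$. The spatial frequencies of $u$ lie in a rectangle of area $O(\lambda_0\rho^2)$. So the H\"older and Bernstein inequalities, or alternatively \eqref{mod}, give
\begin{equation}\label{L1}
\|\tilde u\|_{L^1L^\infty}\ls\lambda_0\rho^{-1}\min\big(\fm(I)^{1/4}\|u\|,\ \rho^{-1}\|u^*\|_{L^1}\big).
\end{equation}

Consider one non-resonant triple, with $\rho=1$, or one Whitney triple. Let $\Pi$ be the product of the norms of the three pieces. In $T^1,T^2$ we place $\tilde u$ in $L^4$. In $T^0$ we place it in $L^1L^\infty$ and the other two waves in $L^\infty L^2$. With Lemma \ref{lem:null} this gives
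\begin{equation}\label{single}
|T^1|+|T^2|\ls\Big(\frac\lambda\mu\Big)^{\frac12}\fm(I)^{\frac14}\,\Pi,\qquad
|T^0|\ls\frac{G_0^{1/2}\lambda_0}{(\lambda_1\lambda_2)^{1/2}}\,\fm(I)^{\frac14}\,\Pi .
\end{equation}

\medskip
\noindent{\it Two bounds for each term.} Let $\|u_1\|=\|u_2\|=1$. We claim that the quantities in Propositions \ref{P1} and \ref{P2} are bounded by sums $\sum\Theta_\iota$ in which, for fixed $c,C>0$,
\begin{equation}\label{two}
\Theta_\iota\ls\min\big(\Gamma_\iota^{-c},\ \Gamma_\iota^C\,\fm_\iota(I)^{\frac1{32}}\big)x_\iota y_\iota,\qquad
\sum_\iota\Gamma_\iota^{-c/2}(x_\iota^2+y_\iota^2)\ls1 .
\end{equation}
Here $\Gamma_\iota\ge1$, and $x_\iota,\fm_\iota$ depend only on $\phi_L$. When a term contains several triples, we sum \eqref{single} by Cauchy-Schwarz and use Jensen's inequality to replace their measures by a weighted average. There are four kinds of terms.

a) \emph{The terms $T^j$ on a block.} Take $\Gamma_\iota=\Gamma_j$. Let $x_\iota$ be the norm of the shell piece of $\phi_L$, and $y_\iota$ the product of the other two shell norms. The second bound in the minimum follows from \eqref{single} and Lemma \ref{lem:res} iii). The first was proved above in Cases 1--3. In Case 4 each of $\kappa_1,\kappa_2$ occurs $O(1)$ times in a block, so \eqref{single} gives the factor $\mu/\lambda\approx\Gamma_0^{-1}$.

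b) \emph{The resonant terms with $j\ne0$.} These are indexed by $\kappa_1,\kappa_2,i,n,n'$, where we choose $k=0$. Take $\Gamma_\iota=2^{|n-i|+|n'-i|}$, $x_\iota=c_n(\phi_{L,\mathcal B})$ and $y_\iota=\|u_{j,\kappa_j}\|\,c_{n'}(u_{l,\kappa_l})$. The two bounds follow from \eqref{resbound} and \eqref{single}.

c) \emph{The resonant terms with $j=0$.} We decompose all three waves into level sets $n_0,n_1,n_2$. Take $\Gamma_\iota=2^{\sum_k|n_k-i|}$, $x_\iota=c_{n_0}(\phi_{L,\mathcal B})$ and $y_\iota=c_{n_1}(u_{1,\kappa_1})c_{n_2}(u_{2,\kappa_2})$. By \eqref{level}, the second entry of the minimum in \eqref{L1} is $O(2^{-|n_0-i|}x_\iota)$. Hence $\Theta_\iota\ls2^{-|n_0-i|}x_\iota y_\iota$. The geometric mean of this and \eqref{resbound} gives the first bound, and \eqref{single} gives the second.

d) \emph{The terms $\iota=(\kappa_0,\kappa_1,R)$ of Proposition \ref{P2}.} Take $\Gamma_\iota=R$, $x_\iota=R^{-1/20}\|\phi_{L,\kappa_0}\|$ and $y_\iota=R^{-1/20}\|u_{1,\kappa_1}\|$. The first bound follows from \eqref{claim}. For $\alpha_R$, the second follows from \eqref{alpha} with $\|H_R^v\|_2\ls\fm(I)^{1/4}$. For $J_R$ it follows from \eqref{single}. There the factor $G_0^{1/2}$ in $T^0$ is removed by a geometric mean, with weights $\frac18$ and $\frac78$, with the bound $G_0^{-1/5}$ of Case 1.

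In all four cases the summability in \eqref{two} follows from \eqref{level} and the counting already used in Propositions \ref{P1} and \ref{P2}.

\medskip
\noindent{\it Summation.} A geometric mean in \eqref{two} gives $\Theta_\iota\ls\Gamma_\iota^{-c/2}\fm_\iota(I)^\theta x_\iota y_\iota$ for some $0<\theta<\frac12$. Let $\fm=\sum\Gamma_\iota^{-c/2}x_\iota^2\,\fm_\iota$. By the Cauchy-Schwarz and H\"older inequalities,
\[
\sum_\iota\Theta_\iota\ls\Big(\sum_\iota\Gamma_\iota^{-c/2}x_\iota^2\,\fm_\iota(I)^{2\theta}\Big)^{1/2}\ls\fm(I)^\theta .
\]
Finally we add the finitely many measures obtained for the various signs, and normalize the mass.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\phi_L$ be the free evolution of $\phi_+(0)$. By Proposition \ref{mainpro} ii), we can partition $\R$ into $n\ls(1+\|\phi_L\|)^{1/\theta}$ intervals $I$, with $0$ among the endpoints, such that
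\[
\|\cT_{1_I\Re\phi_L}\|_{Z\to Z}\le\tfrac14 .
\]
Let $t_0$ be the endpoint of $I$ nearest to $0$. Consider data at $t_0$ whose free evolutions $\tilde\psi_L,\tilde\phi_L$ satisfy
\begin{equation}\label{step}
\|\tilde\psi_L(t_0)\|_{L^2}<\eps_1,\qquad\|\tilde\phi_L-\phi_L\|<\eps_1,
\end{equation}
where $\eps_1$ is small and depends only on $m,M$. By Proposition \ref{mainpro} i), the right side of
\begin{equation}\label{fix}
\psi=\tilde\psi_L+\cT_{1_I\Re(\tilde\phi_L+\cN(\psi,\psi))}\psi
\end{equation}
is a contraction on a ball of $Z$ of radius $C\|\tilde\psi_L(t_0)\|_{L^2}$. Its fixed point, together with $\phi_+=\tilde\phi_L+\cN(\psi,\psi)$, solves \eqref{DKGf} on $I$ and is continuous in $\cH^0$. By \cite{ST} it is the solution of \cite{GP}, so $\|\psi(t)\|_{L^2}$ is constant on $I$.

Across one interval the profile of $\phi_+$ changes by $O(\|\psi_0\|_{L^2}^2)$. Thus \eqref{step} holds at every step if $n\|\psi_0\|_{L^2}^2\ll\eps_1^2$. This follows from \eqref{small} with $K=1/(2\theta)$ and $c$ small. The solution is therefore bounded in $\cH^0$. On each of the two unbounded intervals it agrees with an element of $Z\times Y_m$. Profiles in $Y$ and $Y_m$ have limits, and elements of $W$ tend to zero in $L^2$. Hence the solution scatters in $\cH^0$.

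Equation \eqref{fix} is polynomial in $(\psi,\tilde\psi_L,\tilde\phi_L-\phi_L)$ with uniformly bounded coefficients. By the implicit function theorem its solution is a smooth function of the data, with uniform bounds on each derivative. Composing at most $n$ steps, we see that the flow map $\Phi:\mathcal U\to C_b(\R;\cH^0)$ is smooth, and that each derivative is bounded on bounded subsets of $\mathcal U$.

It remains to treat $s>0$, which we do by nonlinear interpolation as in \cite{Ta}. Constants may now depend on the $\cH^0$ norm of the data $U\in\mathcal U$. Fix an integer $k>s$. Since $\Phi$ commutes with spatial translations, the chain rule and interpolation give, for $U$ with bounded Fourier support,
\[
\|\Phi(U)\|_{L^\infty\cH^k}\ls\|U\|_{\cH^0}+\sum_{\substack{k_1+\dots+k_j\le k\\ k_i\ge1}}\ \prod_i\|U\|_{\cH^{k_i}}\ls\|U\|_{\cH^k}.
\]
For general $U$, the segment from $U$ to $P_{\le\nu}U$ lies in $\mathcal U$. Hence
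\[
\|(1-P_{\le\nu})\Phi(U)\|_{L^\infty\cH^0}\ls\|(1-P_{\le\nu})U\|_{\cH^0}+\nu^{-k}\|P_{\le\nu}U\|_{\cH^k}.
\]
Multiply by $\nu^s$ and take the $\ell^2$ norm over dyadic $\nu\ge1$. The right side is $O(\|U\|_{\cH^s})$, with tails that are uniformly small on compact subsets of $\cH^s$. So the high frequencies of the solution are small in $\cH^s$, uniformly in time. This upgrades boundedness, continuity in $t$, continuity in the data, and scattering from $\cH^0$ to $\cH^s$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sect:sharp}

\subsection{Regularity below the charge class}
We construct a solitary wave by bifurcation from the nonrelativistic limit, as was done for other Dirac models in \cite{BC,CS}, and then boost it. For real radial $F,H$ put $b=(2M-\eps^2-\eps^2H)^{-1}$, $E=M-\eps^2$, and
\[
\psi_*(x)=\big(\eps F,\,-i\eps^2b\,(\partial_1+i\partial_2)F\big)^t(\eps x),\qquad\phi_*(x)=\eps^2H(\eps x).
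\]
Then $(e^{-iEt}\psi_*,\phi_*)$ solves \eqref{DKG} provided that
\[
-\nabla\cdot(b\nabla F)+F-HF=0,\qquad H-(m^2-\eps^2\Delta)^{-1}\big(F^2-\eps^2b^2|\nabla F|^2\big)=0 .
\]
The left sides define a map from $H^3_{\rm rad}\times H^2_{\rm rad}$ to $H^1_{\rm rad}\times H^2_{\rm rad}$. This map and its derivative in $(F,H)$ are jointly continuous up to $\eps=0$, because $(m^2-\eps^2\Delta)^{-1}\to m^{-2}$ in norm from $H^3$ to $H^2$.

At $\eps=0$ there is the solution $H=F^2/m^2$, where $F$ is the ground state of $-\frac1{2M}\Delta F+F=F^3/m^2$. After eliminating $H$, the linearization is $-\frac1{2M}\Delta+1-3F^2/m^2$. This operator is invertible on radial functions by the nondegeneracy of the ground state, see \cite[Lemma 2.1]{CGNT}. The implicit function theorem gives a nonzero solitary wave for small $\eps>0$, which we fix.

Now pass to the frame $v$, with $\bv=(|\bv|,0)$ and $v^0\to\infty$. The new solution has data in $\cH^0$, namely
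\[
\psi_0=S_ve^{-iE|\bv|x_1}\psi_*(v^0x_1,x_2),\qquad\phi_0=\phi_*(v^0x_1,x_2),\qquad\phi_1=\frac{|\bv|}{v^0}\partial_1\phi_0 .
\]
Let $s<0$. Since $|S_v|^2\le2v^0$, dominated convergence gives
\[
\|\psi_0\|_{H^s}^2\ls\int\la v^0\xi_1-E|\bv|\ra^{2s}|\widehat{\psi_*}(\xi)|^2d\xi\to0 .
\]
Also $\|\phi_1\|_{H^{s-1/2}}\ls\|\phi_0\|_{H^{s+1/2}}\ls(v^0)^{\max(s,-1/2)}\to0$.

Each of these solutions is a traveling wave. So its pairing with suitable translates of a fixed Schwartz function has constant nonzero modulus. For a free solution in $\cH^s$ such pairings tend to zero uniformly in the translation, by density and dispersion. Hence these solutions do not scatter.

\subsection{Masses above the threshold}
Let $m>2M$, and suppose that the flow is $C^2$ as in the statement. Differentiating \eqref{DKGf} twice at the origin and polarizing gives, for free Dirac solutions,
\begin{equation}\label{C2}
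\sup_t\|\cN(\psi,\psi')(t)\|_{L^2}\ls\|\psi(0)\|_{H^s}\|\psi'(0)\|_{H^s}.
\end{equation}
Choose $\bv_*=(b,0)$ with $b>0$ and $2Mv_*^0=m$. For large $L$ let $B=\{|y_1|\le L^{-1},|y_2|\le L^{-1/2}\}$. Let $u_1,u_2$ be the free waves of mass $M$ whose profiles are the indicator functions of $\bv_*+B$ and $-\bv_*+B$. Take $\psi=\se u_1$ and $\psi'=\se\bar u_2$. The right side of \eqref{C2} is $O(|B|)$.

The phase in the Duhamel integral is $Mv_1^0+Mv_2^0-(m^2+M^2|\bv_1+\bv_2|^2)^{1/2}$. At the centers of the two boxes it vanishes, together with its derivatives in the second coordinates. So it is $O(L^{-1})$ on the supports. The symbol $n$ is nonzero at the centers, since they are distinct points of $\HH$. Thus at time $t=cL$, with $c$ small, the spatial Fourier transform of $\cN(\psi,\psi')$ has modulus $\gs L|B|$ on a set of measure $\gs|B|$. Then \eqref{C2} gives $L^{1/4}\approx L|B|^{1/2}\ls1$, which is false for large $L$. \qed

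\end{document}
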